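\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\rcr{\overline{\hbox{\rm cr}}}
\def\pcr{\widetilde{\hbox{\rm cr}}}
\def\ccr{\hbox{\rm cr}}
\def\sep{\hbox{\rm sep}}
\def\imb{\hbox{\rm imb}}
\def\mm{{\cal M}}
\def\hal{\vrule height 5 pt width 0.05 in depth 0.8 pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The second term of the rectilinear\\ crossing number of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rectilinear crossing number of $K_n$ is $q_*\binom{n}{4}+O(n^3)$, where $q_*$ is Sylvester's four point constant. Although $q_*$ is unknown, the next term can be found exactly. We prove that
$\rcr(K_n)=\frac{q_*}{24}n^4-\frac{1}{8}n^3+O(n^{5/2})$.
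The same expansion holds for pseudolinear and for $3$--decomposable drawings, each with its own leading constant, and it extends to the blow--ups of any fixed graph. The reason is that the vertex--doubling construction can be reversed: every optimal drawing of $K_{2n}$ is close to a doubled, almost optimal drawing of $K_n$. We also show that a distribution attaining $q_*$ must be supported on countably many Lipschitz curves. Thus no plane region attains the infimum in Sylvester's problem.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Guy~\cite{eg} asked for the minimum number $\rcr(K_n)$ of crossings in a rectilinear drawing of $K_n$, that is, the minimum number of convex quadrilaterals spanned by $n$ points in general position. The ratio $\rcr(K_n)/\binom{n}{4}$ increases to a limit $q_*$, and $0.379972<q_*<0.380450$ (see~\cite{central} and~\cite{ongoing}). Table~\ref{tab:values} lists some exact values, taken from~\cite{aak,central,k30}. The ratios are still far from $q_*$. A fixed cubic correction, which comes from~\cite{af}, removes almost all of the discrepancy.

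\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccccc}
$n$ & $12$ & $18$ & $24$ & $27$ & $30$ \\ \hline
\rule{0pt}{12pt}$\rcr(K_n)$ & $153$ & $1029$ & $3699$ & $6180$ & $9726$ \\[3pt]
$\rcr(K_n)/\binom{n}{4}$ & $.3091$ & $.3363$ & $.3481$ & $.3521$ & $.3549$ \\[3pt]
$(24\,\rcr(K_n)+3n^3-7n^2+6n)/n^4$ & $.3819$ & $.3813$ & $.3809$ & $.3809$ & $.3806$
\end{tabular}
\end{center}
\caption{Exact values of $\rcr(K_n)$ under two normalizations.}
\label{tab:values}
\end{table}

We show that the cubic term of this correction is the true one. The argument also covers two variants of the problem. The first is the {\em pseudolinear crossing number} $\pcr(K_n)$, in which the edges need only extend to an arrangement of pseudolines. The second was introduced by \'Abrego, Fern\'andez--Merchant, Lea\~nos, and Salazar~\cite{afls}.

\bigskip

\noindent{\bf Definition } A set of $n$ points is $3$--{\em decomposable} if it splits into sets $A,B,C$ of size $n/3$ whose orthogonal projections onto three suitable directed lines form disjoint blocks, in the orders $ABC$, $BAC$, and $BCA$. For $n$ a multiple of $3$, we let $\rcr_3(K_n)$ be the minimum number of crossings in a rectilinear drawing of $K_n$ on such a set.

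\bigskip

Let $\widetilde q$ and $q_3$ be the limits of $\pcr(K_n)/\binom{n}{4}$ and $\rcr_3(K_n)/\binom{n}{4}$, so that $\widetilde q\le q_*\le q_3$. The main theorem of~\cite{afls} is that $q_3\ge\frac{2}{27}(15-\pi^2)$. It is conjectured that optimal drawings are $3$--decomposable whenever $3$ divides $n$~\cite{afls,sym}, and it is open whether $\pcr(K_n)$ is ever smaller than $\rcr(K_n)$~\cite{ongoing}.

\subsection{The main result}

Throughout, $(f(n),q)$ stands for any one of the pairs $(\rcr(K_n),q_*)$, $(\pcr(K_n),\widetilde q\,)$, and $(\rcr_3(K_n),q_3)$. We assume that $n\ge3$ and, in the third case, that $3$ divides $n$.

\begin{theorem}\label{thm:main}
For every such $n$,
$$
0\ \le\ f(n)-\frac{q\,n^4-3n^3+7n^2-6n}{24}\ \le\ 8n^{5/2}.
$$
In particular,
$$
\rcr(K_n)=\frac{q_*}{24}\,n^4-\frac{1}{8}\,n^3+O(n^{5/2}).
$$
\end{theorem}

The left inequality is essentially known. It comes from the doubling construction of \'Abrego and Fern\'andez--Merchant~\cite{af}, which refines~\cite{aak} and was extended in~\cite{sym} and~\cite{bk}. (For odd $n$, \cite{sym} even gives it for $\rcr(K_n)$ with $30n/7$ in place of $6n$.) The right inequality is new. To our knowledge the best previous bound in this direction was $\rcr(K_n)\le q_*\binom{n}{4}$. These earlier bounds confine $(\rcr(K_n)-q_*n^4/24)/n^3$ asymptotically to the interval from $-1/8$ to $-q_*/4\approx-0.095$, but do not show that it converges.

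Theorem~\ref{thm:main} does not determine $q_*$, and it does not settle the two questions above. It does reduce each of them, up to $8n^{5/2}$ crossings and for all $n$ at once, to a comparison of two constants.

\begin{corollary}\label{cor:dichotomy}
Either $\rcr_3(K_n)-\rcr(K_n)=\Theta(n^4)$, or $\rcr_3(K_n)-\rcr(K_n)\le 8n^{5/2}$ for every multiple $n$ of $3$. Likewise, either $\rcr(K_n)-\pcr(K_n)=\Theta(n^4)$, or this difference is at most $8n^{5/2}$ for every $n$.
\end{corollary}

The unrestricted crossing number is now known to satisfy $\ccr(K_n)=n^4/64-n^3/8+O(n^2)$, by the proof of the Harary--Hill conjecture~\cite{openai} (see also~\cite{balko}). The cubic terms agree, so drawing the edges straight costs $(q_*-3/8)n^4/24+O(n^{5/2})$ crossings.

Theorem~\ref{thm:main} follows from a two--sided recurrence. Put
\begin{equation}\label{eq:g}
g(n):=n(n-2)^2+\binom{n}{2}=n^3-\frac72n^2+\frac72n .
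\end{equation}

\begin{theorem}\label{thm:recurrence}
For $f$ and $n$ as above,
$$
16f(n)+g(n)-80n^{5/2}\ \le\ f(2n)\ \le\ 16f(n)+g(n).
$$
\end{theorem}

The upper bound is obtained by replacing each point with two nearby points on a halving line. For the lower bound we pair up the points of an arbitrary drawing so that few lines separate partners, and keep a random point of each pair. This way of halving a set is borrowed from discrepancy theory, where it is due to Matou\v{s}ek, Welzl, and Wernisch~\cite{mww}, building on Chazelle and Welzl~\cite{cw}. Our observation is that halving destroys, up to $O(n^{5/2})$, at least as many crossings as doubling creates.

Doubling a single vertex also gives information on Sylvester's four point problem. Let $\mm$ be the set of Borel probability measures on the plane that vanish on every line. For $\mu\in\mm$, let $q(\mu)$ be the probability that four independent $\mu$--random points are in convex position. Scheinerman and Wilf~\cite{sw} proved that $q_*$ is the infimum of $q(\mu)$ over the uniform distributions on open sets of finite area.

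\begin{theorem}\label{thm:sylvester}
If $\mu\in\mm$ and $q(\mu)=q_*$, then the support of $\mu$ is covered by countably many Lipschitz curves. In particular, no uniform distribution on a set of positive area attains $q_*$.
\end{theorem}

Finally, the coefficient $-1/8$ is not special to complete graphs. Let $H$ be a finite graph, with loops allowed. Its {\em blow--up} $H(n)$ has a class of $n$ vertices for each vertex of $H$. Two distinct vertices of $H(n)$ are adjacent if their classes are adjacent in $H$, so a loop turns its class into a clique.

\begin{theorem}\label{thm:blowup}
For every $H$ there is a constant $c_H$ such that
$$
\rcr(H(n))=c_H\,n^4-\frac18\sum_{v\in V(H(n))}\deg(v)^2+O_H(n^{5/2}).
$$
\end{theorem}

Leading coefficients such as $c_H$ were studied by Sol\'e--Pi~\cite{solepi} as rectilinear crossing densities.

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:recurrence} in Section~\ref{sec:main}, and prove Theorem~\ref{thm:recurrence} in Section~\ref{sec:recurrence}. Sections~\ref{sec:sylvester} and~\ref{sec:blowup} contain the proofs of Theorems~\ref{thm:sylvester} and~\ref{thm:blowup}, and Section~\ref{sec:remarks} lists some open questions.

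\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first check that the limit $q$ exists in all three cases. Take a drawing with $N\ge n$ vertices and $f(N)$ crossings, and choose $n$ of its vertices uniformly at random. In the $3$--decomposable case, choose $n/3$ from each of $A$, $B$, and $C$. The induced drawing is of the same kind, and each crossing survives with probability at most $(n/N)^4$. Hence $f(n)/n^4\le f(N)/N^4\le1/24$, and $f(n)/n^4$ converges. By definition its limit is $q/24$.

Let $P(n):=(3n^3-7n^2+6n)/24$ and $u(n):=(f(n)+P(n))/n^4$. From Eq.~(\ref{eq:g}) we get $16P(n)-P(2n)=g(n)$, and so
$$
u(n)-u(2n)=\frac{16f(n)+g(n)-f(2n)}{16n^4}.
$$
By Theorem~\ref{thm:recurrence}, this lies between $0$ and $5n^{-3/2}$. We add these estimates for $n,2n,4n,\ldots$. Since $u(2^jn)\to q/24$, we obtain
$$
0\ \le\ u(n)-\frac{q}{24}\ \le\ \frac{5n^{-3/2}}{1-2^{-3/2}}\ <\ 8n^{-3/2}.
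$$
Multiplying by $n^4$ gives the theorem. \hal

\bigskip

Corollary~\ref{cor:dichotomy} follows by subtracting two instances of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:recurrence}}\label{sec:recurrence}

To treat the three kinds of drawings together, we work with the circular sequences of Goodman and Pollack~\cite{gp}.

\subsection{Circular sequences: reducing Theorem~\ref{thm:recurrence} to three propositions}

An $n$--{\em halfperiod} $\Pi$ is a sequence of $\binom{n}{2}+1$ permutations of an $n$--element set, in which consecutive permutations differ by a transposition of neighbors and every pair is transposed exactly once. When $r$ and $s$ are transposed, each remaining element is to their left or to their right. These two sets are the {\em sides} of $rs$, and $rs$ {\em separates} two elements if they lie on different sides.

A point set yields a halfperiod by projection onto a line that rotates through half a turn. (First perturb the points so that no two of the lines they span are parallel.) The sides of $rs$ are then the sides of the line through $r$ and $s$.

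Restricting the permutations of $\Pi$ to a subset $X$ and deleting repetitions gives a halfperiod $\Pi[X]$. A halfperiod on four elements has the same sides as some set of four points~\cite{gp}, and we call the quadruple {\em convex} if those points are in convex position. Let $\ccr(\Pi)$ be the number of convex quadruples of $\Pi$. For a point set this is the number of crossings in its drawing, and the minimum of $\ccr(\Pi)$ over all $n$--halfperiods is $\pcr(K_n)$ (see~\cite[Section~2]{central}).

\begin{remark}\label{rem:four}
Split a quadruple into two pairs, in any way. The quadruple fails to be convex if and only if exactly one of the pairs separates the other.
\end{remark}

Indeed, in a convex quadrilateral the pairs are opposite sides, and neither separates the other, or they are the diagonals, and both do. If one point is inside the triangle of the others, then only the pair containing that point separates the other pair.

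For distinct elements $p,p'$, let $\sep(pp')$ be the number of pairs $rs$, disjoint from $\{p,p'\}$, that separate $p$ from $p'$. Let $\imb(pp')$ be the absolute difference between the sizes of the two sides of $pp'$. A {\em transversal} of a perfect matching is a set containing exactly one element of each matched pair.

\begin{proposition}\label{pro:double}
For every $n$--halfperiod $\Pi$ there is a $2n$--halfperiod $\Pi'$ with $\ccr(\Pi')\le16\,\ccr(\Pi)+g(n)$. If $\Pi$ comes from a point set, or from a $3$--decomposable point set, then $\Pi'$ can be chosen with the same property.
\end{proposition}

\begin{proposition}\label{pro:halve}
Let $\Pi$ be a $2n$--halfperiod, and let $M$ be a perfect matching of its elements. Then $M$ has a transversal $X$ such that
$$
16\,\ccr(\Pi[X])+g(n)\ \le\ \ccr(\Pi)+n+\sum_{e\in M}\Bigl(\sep(e)-\frac{\imb(e)^2}{4}\Bigr).
$$
\end{proposition}

\begin{proposition}\label{pro:matching}
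Let $\Pi$ be an $N$--halfperiod, and let $Y$ be a set of an even number of its elements. Then $Y$ has a perfect matching $M$ with
$$
\sum_{e\in M}\sep(e)\le 8N^2\sqrt{|Y|},
$$
where $\sep$ is computed in $\Pi$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:recurrence}.} The upper bound is Proposition~\ref{pro:double}, applied to a drawing with $f(n)$ crossings.

For the lower bound, let $\Pi$ be a halfperiod of a drawing of the kind considered, with $2n$ vertices and $f(2n)$ crossings. In the rectilinear and pseudolinear cases we apply Proposition~\ref{pro:matching} to the set of all elements. This gives a perfect matching $M$ with $\sum_{e\in M}\sep(e)\le32\sqrt2\,n^{5/2}$. In the $3$--decomposable case we apply it to each of $A$, $B$, and $C$, which have even size $2n/3$, and let $M$ be the union of the three matchings. Then $\sum_{e\in M}\sep(e)\le32\sqrt6\,n^{5/2}$. In every case the sum is less than $79n^{5/2}$.

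Each transversal of $M$ induces a drawing of $K_n$ of the same kind. (In the $3$--decomposable case it has $n/3$ points in each part, and the same three directed lines serve.) Thus Proposition~\ref{pro:halve} gives
$$
16f(n)+g(n)\le f(2n)+n+79n^{5/2}\le f(2n)+80n^{5/2}. \quad\hal
$$

The same propositions describe the optimal drawings themselves.

\begin{corollary}\label{cor:structure}
The vertices of every optimal rectilinear drawing of $K_{2n}$ have a perfect matching $M$ such that $\sum_{e\in M}\sep(e)$ and $\sum_{e\in M}\imb(e)^2$ are both $O(n^{5/2})$, and some transversal of $M$ spans at most $\rcr(K_n)+3n^{5/2}$ crossings.
\end{corollary}

\noindent{\em Proof.} Take $M$ as above and $X$ as in Proposition~\ref{pro:halve}. Since $\ccr(\Pi)\le16\,\rcr(K_n)+g(n)$, we have
$$
16\bigl(\ccr(\Pi[X])-\rcr(K_n)\bigr)+\frac14\sum_{e\in M}\imb(e)^2\ \le\ n+32\sqrt2\,n^{5/2}\ <\ 48n^{5/2}.
$$
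Both terms on the left are nonnegative. \hal

\bigskip

So a typical matched pair is separated by only a fraction $O(n^{-1/2})$ of the lines, and its own line is within $O(n^{3/4})$ points of being a halving line.

\subsection{Proof of Proposition~\ref{pro:double}}

We use a simplified form of the construction in~\cite{aak,af,bk}. An element $p$ of $\Pi$ travels in unit steps from some position $i$ to position $n+1-i$. Hence in some permutation it has $a_p$ elements on its left and $b_p$ on its right, where $a_p+b_p=n-1$ and $|a_p-b_p|\le1$. Fix one such permutation for each $p$.

Replace each element by a block of two {\em twins}. Replace each transposition by the four transpositions that carry one block past the other. Finally, transpose the two twins of $p$ at the permutation fixed for $p$. Every pair is now transposed exactly once, so we have a $2n$--halfperiod $\Pi'$. It has the following properties:
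\begin{description}
\item{(i)} a quadruple with no two twins is convex if and only if the corresponding quadruple of $\Pi$ is convex;
\item{(ii)} two twins are not separated by any pair disjoint from them; and
\item{(iii)} the sides of the pair of twins of $p$ consist of $a_p$ blocks and $b_p$ blocks.
\end{description}

If $\Pi$ comes from a point set, we proceed geometrically instead. Through each point $p$ take a line $\ell_p$ that contains no other point and has $a_p$ and $b_p$ points on its two sides. Replace $p$ by two points of $\ell_p$ close to $p$. If they are close enough, the new set is in general position and satisfies (i)--(iii). Blocks of projections that were disjoint remain disjoint, so $3$--decomposability is preserved.

It remains to count convex quadruples. By (i), there are $16\,\ccr(\Pi)$ with no two twins. At most $\binom{n}{2}$ consist of two pairs of twins. Each of the others consists of the twins of some $p$ and two elements $r,s$ from two further blocks. By (ii) and Remark~\ref{rem:four}, such a quadruple is convex exactly when $r$ and $s$ are on the same side of the twins of $p$. By (iii), the number of these for a given $p$ is
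$$
4\binom{a_p}{2}+4\binom{b_p}{2}=(n-1)(n-3)+(a_p-b_p)^2\le(n-2)^2 .
$$
The total is at most $16\,\ccr(\Pi)+\binom{n}{2}+n(n-2)^2$. \hal

\subsection{Proof of Proposition~\ref{pro:halve}}

Let $e=pp'\in M$, and let its sides have sizes $a$ and $b$, so that $a+b=2n-2$. Suppose that $r$ and $s$ lie on the same side of $e$, and that $rs$ does not separate $p$ from $p'$. Then $\{p,p',r,s\}$ is convex by Remark~\ref{rem:four}. Hence the number of convex quadruples that contain $e$ is at least
$$
\binom{a}{2}+\binom{b}{2}-\sep(e)=(n-1)(n-2)+\frac{\imb(e)^2}{4}-\sep(e).
$$
When we sum over $e\in M$, a quadruple is counted twice only if it is the union of two matched pairs, and there are $\binom{n}{2}$ such unions. Also $n(n-1)(n-2)-\binom{n}{2}=g(n)-n$. So the number $L$ of convex quadruples containing a matched pair satisfies
\begin{equation}\label{eq:lost}
L\ \ge\ g(n)-n-\sum_{e\in M}\Bigl(\sep(e)-\frac{\imb(e)^2}{4}\Bigr).
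\end{equation}

Now form $X$ by choosing one element of each matched pair, uniformly and independently. A quadruple containing a matched pair is never inside $X$. Any other quadruple is inside $X$ with probability $1/16$. Thus the expectation of $16\,\ccr(\Pi[X])$ is $\ccr(\Pi)-L$. Some transversal does not exceed this expectation, and Eq.~(\ref{eq:lost}) finishes the proof. \hal

\subsection{Proof of Proposition~\ref{pro:matching}}

This is an averaged form of the matchings with low crossing number of~\cite{cw}, adapted to halfperiods. We use the following case of Haussler's packing theorem~\cite{haussler}.

\begin{quote}
{\em Let $0<\varepsilon\le1$, and let $V\subseteq\{0,1\}^T$ be a set of vectors, any two of which differ in at least $\varepsilon T$ coordinates. Suppose that there are no three coordinates on which the vectors of $V$ show all eight patterns. Then $|V|\le 3{\rm e}\,(2{\rm e}/\varepsilon)^2$.}
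\end{quote}

Here ${\rm e}$ is the base of natural logarithms, so the bound is less than $256/\varepsilon^2$.

\begin{claim}\label{cla:pair}
Among any $m\ge2$ elements of an $N$--halfperiod there are two, $p$ and $p'$, with $\sep(pp')\le 8N^2/\sqrt m$.
\end{claim}

\noindent{\em Proof.} Number the $T:=\binom{N}{2}$ transpositions in the order in which they occur. To each element $p$ assign the vector $v_p\in\{0,1\}^T$ whose $t$--th coordinate is $1$ if and only if, at the $t$--th transposition, $p$ is strictly to the left of both transposed elements. A pair that separates $p$ from $p'$ gives a coordinate in which $v_p$ and $v_{p'}$ differ. So $\sep(pp')$ is at most the Hamming distance between these vectors.

If $v_p$ has a $1$ and $v_{p'}$ has a $0$ in coordinate $t$, then $p$ precedes $p'$ at the $t$--th transposition. Suppose that on coordinates $t_1<t_2<t_3$ one vector reads $101$ and another reads $010$. Then the two elements change their relative order twice, which is impossible. Thus no three coordinates show all eight patterns.

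Let $\varepsilon T$ be the least distance between the vectors of two of the $m$ given elements. If $\varepsilon=0$ we are done. Otherwise Haussler's theorem gives $m<256/\varepsilon^2$, and so $\varepsilon T<16T/\sqrt m\le8N^2/\sqrt m$. \hal

\bigskip

We now build $M$ greedily. At each step we apply Claim~\ref{cla:pair} to the unmatched elements of $Y$, and match the two elements it provides. This gives
$$
\sum_{e\in M}\sep(e)\ \le\ \sum_{j=1}^{|Y|/2}\frac{8N^2}{\sqrt{2j}}\ \le\ 8N^2\sqrt{|Y|}. \quad\hal
$$

\section{Proof of Theorem~\ref{thm:sylvester}}\label{sec:sylvester}

For any $\nu\in\mm$, a sample of $n$ independent $\nu$--random points is almost surely in general position, and spans on average $q(\nu)\binom{n}{4}$ convex quadrilaterals. Letting $n\to\infty$ we get
\begin{equation}\label{eq:inf}
q(\nu)\ge q_*\qquad\text{for every }\nu\in\mm .
\end{equation}

Fix $\mu\in\mm$ with $q(\mu)=q_*$, and let $S$ be its support. A line is {\em halving} if each of its sides has $\mu$--measure $1/2$. Since $\mu$ vanishes on lines, the measure of a halfplane varies continuously with the halfplane. In particular, there is a halving line through every point.

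Let $V(x)$ be the probability that $x$ and three $\mu$--random points are in convex position. Let $K(x,y)$ be the same probability for $x$, $y$, and two $\mu$--random points. Convex position is locally constant on quadruples in general position. So, by dominated convergence, $V$ is continuous, and $K$ is continuous where $x\ne y$. For probability measures $\nu$ and $\lambda$ we write $K(x,\lambda)=\int K(x,y)\,d\lambda(y)$ and $K(\nu,\lambda)=\int K(x,\lambda)\,d\nu(x)$.

Call $\lambda$ a {\em piece} of $\mu$ if it is $\mu$ conditioned on an open disc of positive measure.

\begin{claim}\label{cla:first}
$V(x)=q_*$ for every $x\in S$.
\end{claim}

\noindent{\em Proof.} If $\lambda$ is a piece, then $\mu+t(\lambda-\mu)\in\mm$ for all small $t$ of either sign. By Eq.~(\ref{eq:inf}), the polynomial $q(\mu+t(\lambda-\mu))$ has a local minimum at $t=0$. Its derivative there is $4(\int V\,d\lambda-q_*)$, so $\int V\,d\lambda=q_*$. Now shrink the disc to $x$. \hal

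\begin{claim}\label{cla:second}
$K(x,y)\le1/2$ for all distinct $x,y\in S$.
\end{claim}

\noindent{\em Proof.} Fix $x\in S$, a halving line $\ell$ through $x$, and a piece $\lambda$. For $0<\eta<1$, let $\nu_\eta$ be the uniform distribution on the $\eta\times\eta^2$ rectangle centered at $x$ with its long side parallel to $\ell$. For all small $t>0$, independently of $\eta$, the measure $\mu+t(\nu_\eta-\lambda)$ is in $\mm$. We expand its value of $q$ in powers of $t$. The signed measure $\nu_\eta-\lambda$ has total variation at most $2$, so the terms of degree $3$ and $4$ add up to at most $48t^3$. By Eq.~(\ref{eq:inf}) and Claim~\ref{cla:first},
$$
0\le4t\Bigl(\int V\,d\nu_\eta-q_*\Bigr)+6t^2\Bigl(K(\nu_\eta,\nu_\eta)-2K(\nu_\eta,\lambda)+K(\lambda,\lambda)\Bigr)+48t^3 .
$$

Keep $t$ fixed and let $\eta\to0$. The first term tends to $0$, because $V(x)=q_*$. Also $K(\nu_\eta,\lambda)\to K(x,\lambda)$, because $\lambda$ has no atoms.

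Next, $K(\nu_\eta,\nu_\eta)\to1/2$. To see this, fix distinct points $r,s\notin\ell$ whose line misses $x$; almost every pair is of this kind. Two independent $\nu_\eta$--random points tend to $x$, so for small $\eta$ they are not separated by $rs$. The line through them tends to $\ell$ in probability. By Remark~\ref{rem:four}, the probability that they form a convex quadruple with $r,s$ tends to $1$ if $r,s$ are on the same side of $\ell$, and to $0$ otherwise. The first case has probability $1/2$.

Dividing by $6t^2$ and letting $t\to0$, we conclude that
\begin{equation}\label{eq:second}
2K(x,\lambda)\le\frac12+K(\lambda,\lambda)\qquad\text{for every }x\in S\text{ and every piece }\lambda .
\end{equation}
Integrating Eq.~(\ref{eq:second}) with respect to $d\lambda(x)$ gives $K(\lambda,\lambda)\le1/2$. Substituting this back gives $K(x,\lambda)\le1/2$. Now shrink the disc to $y$. \hal

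\bigskip

For distinct $x,y\in S$, let $\alpha(x,y)$ be the measure of one side of the line $xy$. Let $\sigma(x,y)$ be the probability that the line through two $\mu$--random points separates $x$ from $y$. By Remark~\ref{rem:four}, $K\ge\alpha^2+(1-\alpha)^2-\sigma$. Together with Claim~\ref{cla:second}, this gives
\begin{equation}\label{eq:tangent}
2\Bigl(\alpha(x,y)-\frac12\Bigr)^2\le\sigma(x,y).
\end{equation}
A random line almost surely misses $x$, so $\sigma(x,y)\to0$ as $y\to x$.

Call a point a {\em center} if every line through it is halving. There is at most one center. Indeed, suppose that $x$ and $x'$ are two of them. Then every open strip bounded by parallel lines through $x$ and $x'$ has measure $0$. These strips cover the complement of the line $xx'$, and hence countably many of them do. So $\mu$ is concentrated on a line, a contradiction.

Let $x\in S$ be a point that is not a center. By continuity there is an open interval $J$ of angles, with rational endpoints, such that the lines through $x$ with direction in $J$ have sides of measure bounded away from $1/2$. By Eq.~(\ref{eq:tangent}), there is an integer $k\ge1$ such that no $y\in S$ with $0<|x-y|<1/k$ lies on one of these lines. Let $S_{J,k}$ be the set of points $x\in S$ with this last property.

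If $D$ is a disc of diameter less than $1/k$, then no two points of $S_{J,k}\cap D$ span a direction in $J$. Rotate the plane so that the middle direction of $J$ is vertical. Then all slopes spanned by $S_{J,k}\cap D$ are bounded, so this set lies on the graph of a Lipschitz function. Countably many triples $(J,k,D)$ account for all of $S$, except for at most one point. \hal

\section{Proof of Theorem~\ref{thm:blowup}}\label{sec:blowup}

Write $h(n):=\rcr(H(n))$. Let $d_i$ be the number of neighbors of the vertex $i$ of $H$, where a loop makes $i$ its own neighbor, and let $\Delta:=\sum_i d_i^2$. All implied constants below depend only on $H$. A vertex in class $i$ of $H(n)$ has degree $d_in+O(1)$, so the squared degrees of $H(n)$ add up to $\Delta n^3+O(n^2)$. We show that
\begin{equation}\label{eq:blowup}
h(2n)=16h(n)+\Delta n^3+O(n^{5/2}).
\end{equation}

For the upper bound, double an optimal drawing of $H(n)$ as in Proposition~\ref{pro:double}. This time choose $\ell_p$ so that it splits the {\em neighbors} of $p$ as evenly as possible. We obtain a drawing of $H(2n)$. It has $16h(n)$ crossings whose endpoints include no two twins, and $O(n^2)$ whose endpoints are two pairs of twins.

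Any other crossing has as its endpoints the two twins of some $p$ and two points $r,s$ from two further blocks. The line $rs$ does not separate the twins, so the crossing edges join one twin to $r$ and the other to $s$. Hence $r$ and $s$ are copies of neighbors of $p$, and they lie on the same side of $\ell_p$. If $p$ is in class $i$, there are $d_i^2n^2+O(n)$ such pairs, and each gives at most one crossing. Summing over $p$ gives $h(2n)\le16h(n)+\Delta n^3+O(n^2)$.

For the lower bound, take an optimal drawing of $H(2n)$ and apply Proposition~\ref{pro:matching} to each class. The union $M$ of these matchings has $\sum_{e\in M}\sep(e)=O(n^{5/2})$. A matched pair $pp'$ in class $i$ has $2d_in-O(1)$ common neighbors. At least $d_i^2n^2-O(n)-\sep(pp')$ pairs $rs$ of them lie on one side of $pp'$ and do not separate $p$ from $p'$.

Each such pair forms with $p,p'$ a convex quadrilateral that has $pp'$ as a side. Both diagonals join $\{p,p'\}$ to $\{r,s\}$, so they are edges of $H(2n)$, and they cross. There are $n$ matched pairs in each class, and only $O(n^2)$ crossings are counted twice. Thus at least $\Delta n^3-O(n^{5/2})$ crossings have a matched pair among their endpoints. A random transversal of $M$ induces a drawing of $H(n)$. It loses all of these crossings, and keeps each of the others with probability $1/16$. Hence $16h(n)\le h(2n)-\Delta n^3+O(n^{5/2})$, and Eq.~(\ref{eq:blowup}) follows.

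Sampling inside each class, as in Section~\ref{sec:main}, shows that $h(n)/n^4$ is nondecreasing. It is bounded, and we let $c_H$ be its limit. By Eq.~(\ref{eq:blowup}), the function $u(n):=(h(n)+\Delta n^3/8)/n^4$ satisfies $u(n)-u(2n)=O(n^{-3/2})$. Summing over $n,2n,4n,\ldots$ gives $u(n)=c_H+O(n^{-3/2})$, as required. \hal

\section{Concluding remarks}\label{sec:remarks}

We expect the error term in Theorem~\ref{thm:main} to be $O(n^2)$. For each $n$ in Table~\ref{tab:values} it is less than $0.03n^2$, whatever the value of $q_*$. The exponent $5/2$ enters only through Proposition~\ref{pro:matching}, which holds for all drawings and makes no use of optimality. Our proof would give $O(n^2)$ if optimal drawings had perfect matchings with $\sum\sep(e)=O(n^2)$, as point sets on a bounded number of convex arcs do. Theorem~\ref{thm:sylvester} points in this direction, but it is not quantitative.

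We do not know whether any measure in $\mm$ attains $q_*$. We also do not know whether Theorem~\ref{thm:blowup} holds for the unrestricted crossing number of every blow--up, as it does for $K_n$.

\end{document}
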